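# About symmetry in higher order Dirichlet problems with lower order terms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Gidas–Ni–Nirenberg theorem in a ball for the operators $\prod_{j=1}^m(-\Delta+\tau_j)$ under Dirichlet conditions, for nondecreasing nonlinearities and with no smallness assumption on the $\tau_j$. This covers clamped plates under any tension and under any compression below the buckling load. We expand the Green function in spherical harmonics, deduce a reflection inequality for hyperplanes through the centre, and then extend it to all hyperplanes. Further consequences are a Hopf lemma, the solution of the related composite plate problem, and a Liouville theorem for bounded solutions in the half-space. The last holds for every exponent $p>1$, a range which appears to be new already for $\Delta^2$.

## 1. Introduction

Let $B\subset\mathbb R^n$, $n\ge2$, be the ball of radius $R$ centred at the origin, with outer normal $\nu$, and let $m\ge2$. We study the nonnegative solutions of

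$$
\begin{cases}Lu:=\displaystyle\prod_{j=1}^m(-\Delta+\tau_j)\,u=f(u)&\text{in }B,\\ u=\partial_\nu u=\dots=\partial_\nu^{m-1}u=0&\text{on }\partial B,\end{cases}\tag{1.1}
$$

under the assumption

$$
\tau_1,\dots,\tau_{m-1}\ge0,\qquad \tau_m\in\mathbb R,\qquad\text{the first Dirichlet eigenvalue of $L$ in $B$ is positive.}\tag{1.2}
$$

The last condition is automatic if $\tau_m\ge0$. For $m=2$, the operator $L=\Delta^2-a\Delta+b$ describes a clamped plate with tension $a$ on an elastic foundation of stiffness $b$. It also appears in models of micro-electromechanical systems (MEMS) and in the extended Fisher–Kolmogorov equation.

In the second order case, positive solutions are radial by the theorem of Gidas, Ni and Nirenberg [14]. Its proof uses the maximum principle in caps of the ball, which is unavailable for $m\ge2$, and some restriction on $f$ becomes necessary [25]. Berchio, Gazzola and Weth [3] proved radial symmetry for $L=(-\Delta)^m$ and continuous nondecreasing $f\ge0$. Colasuonno and Vecchi [7] adapted their method to composite plates. Both works depend on Boggio's closed formula [4] for the Green function, which is lost once lower order terms are added.

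In the presence of such terms, the literature has concentrated on positivity. This was obtained for small coefficients in [16] and, for $\Delta^2-a\Delta$, above a threshold for $a$ depending on the load in [5, 11]. Laurençot and Walker [20] treated every $a>0$ for radial data, and their analysis of the MEMS model is accordingly confined to radial solutions. To the best of our knowledge, it has remained open whether the positive solutions of (1.1) must be radial, even for a disk under tension. The main purpose of this paper is to prove that they are.

A second classical application of moving planes concerns $-\Delta u=u^p$ in a half-space with zero boundary values. After [15, 9], Chen, Lin and Zou [6] excluded bounded positive solutions for every $p>1$; see [10, 21] for monotone solutions and for systems. For $(-\Delta)^m$, Reichel and Weth [24] excluded them when $p\le\frac{n+2m}{(n-2m)_+}$. The later results known to us still restrict $p$ or impose stability or integrability conditions, see e.g. [23]. We remove the restriction on $p$, for all the operators $L$ with $\tau_j\ge0$.

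Our starting point is an idea of Berchio and Falocchi [2]. For a partially hinged plate, whose Green function is known only as a Fourier series, they derive a reflection inequality from the way the coefficients depend on the frequency. Through duality and polarization, this inequality then replaces the maximum principle. As they point out, the plane of reflection has to stay fixed.

We follow the same route for hyperplanes through the centre of $B$, and then set the hyperplane in motion by means of two identities. One relates the Green functions in dimensions $n$ and $n+2$, and is a form of Matheron's dimension walk [22]. The other is Hadamard's variational formula, whose role in positivity questions is known from [18]. The coefficients of the series are controlled through a Darboux–Crum factorization [8]. For the first factor, the property we need goes back to Hartman and Watson [17]; the main step is to show that it passes to all the other factors.

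The results are stated in Section 2 and proved in Sections 3–5. A lemma on Riccati equations is postponed to the Appendix.

## 2. Main results

We assume (1.2) throughout, and we use the following standard facts, see [1, 13, 19]. For $F\in L^\infty(B)$, the equation $Lu=F$ has a unique solution in $H^m_0(B)$. It belongs to $W^{2m,q}(B)$ for all $q<\infty$, hence to $C^{2m-1}(\overline B)$, and it is given by

$$u(x)=\mathcal GF(x)=\int_BG(x,y)F(y)\,dy .$$

The Green function $G$ is symmetric, invariant under $O(n)$, and smooth in $\overline B\times\overline B$ off the diagonal. Its derivatives of order at most $2m-1$ are $O(|x-y|^{1-n})$. We set

$$K(x,z):=(-\partial_{\nu_z})^mG(x,z),\qquad x\in B,\ z\in\partial B .$$

We shall see that (1.2) also holds in the ball of radius $R$ in $\mathbb R^{n+2}\supset\mathbb R^n$, and we call $G^{(n+2)}$ the corresponding Green function. For a unit vector $e$ and $0<\lambda<R$, let

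$$\Sigma_\lambda:=\{x\in B:\ x\cdot e>\lambda\},\qquad x^\lambda:=x-2(x\cdot e-\lambda)e,\qquad E_\lambda(x,y):=G(x^\lambda,y)-G(x,y).$$

**Theorem 2.1.** *We have $G(x,y)>0$ for all $x\ne y$ in $B$, and $K(x,z)>0$ for $x\in B\setminus\{0\}$, $z\in\partial B$. Moreover:*

*(i) if $x\in\Sigma_\lambda$, $y\in B\setminus\{x^\lambda\}$ and $y\cdot e<\lambda$, then*
$$E_\lambda(x,y)\ge4\pi\,(x\cdot e-\lambda)(\lambda-y\cdot e)\,G^{(n+2)}(x,y)>0;$$

*(ii) if $x,y\in\Sigma_\lambda$ and $x\neq y$, then $E_\lambda(x,y)+E_\lambda(x,y^\lambda)>0$;*

*(iii) if $x\in B$ and $x\cdot e=\lambda$, then $e\cdot\nabla_xG(x,y)<0$ for a.e. $y\in B$ with $y\cdot e<\lambda$, and $e\cdot\nabla_xG(x,y)+e\cdot\nabla_xG(x,y^\lambda)<0$ for a.e. $y\in\Sigma_\lambda$.*

It follows that $\mathcal G$ satisfies a Hopf lemma and maps polarized functions to strictly polarized ones.

**Corollary 2.2.** *Let $F\in L^\infty(B)$, $F\ge0$, $F\not\equiv0$, and let $u=\mathcal GF$. Then $u>0$ in $B$ and $(-\partial_\nu)^mu>0$ on $\partial B$. If also $F(y^\lambda)\ge F(y)$ for a.e. $y\in\Sigma_\lambda$, then*

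$$u(x^\lambda)>u(x)\ \text{ in }\Sigma_\lambda,\qquad \partial_eu<0\ \text{ on }B\cap\{x\cdot e=\lambda\}.\tag{2.1}$$

Our main result is the following.

**Theorem 2.3.** *Let $u\in H^m_0(B)\cap L^\infty(B)$ be a nonnegative, nontrivial weak solution of (1.1), where $f:[0,\|u\|_\infty]\to[0,\infty)$ is nondecreasing, not necessarily continuous. Then $u$ is positive and radially symmetric, and $\partial_ru<0$ for $0<r=|x|<R$.*

Consider, for instance, the clamped plate equation $\Delta^2u-a\Delta u=f(u)$. Theorem 2.3 applies for every $a>-\Lambda$, where $\Lambda$ is the buckling load of $B$. In particular, every solution with $0\le u\le\max u<1$ of the MEMS equation, where $f(u)=c(1-u)^{-2}$ and $c>0$, is radial. If $a>0$ we may also take $L=(-\Delta+a/2)^2$, and then it suffices that $f(s)+a^2s/4$ be nonnegative and nondecreasing. This covers the solutions $0\le u\le1$ for $f(u)=u-u^3$ when $a\ge\sqrt8$.

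Discontinuous nonlinearities arise in the composite plate problem. Given $0<\alpha<1<\beta$, let $P_{\alpha,\beta}$ be the set of densities $\vartheta$ with $\alpha\le\vartheta\le\beta$ and $\int_B\vartheta=|B|$. Let $\lambda_1(\vartheta)$ be the first Dirichlet eigenvalue of $Lu=\lambda\vartheta u$.

**Corollary 2.4.** *The eigenvalue $\lambda_1$ has exactly one minimizer in $P_{\alpha,\beta}$. It equals $\beta$ in the concentric ball of measure $\frac{1-\alpha}{\beta-\alpha}|B|$ and $\alpha$ elsewhere.*

Letting $R\to\infty$ in Theorem 2.1, we can also treat the half-space $\mathbb R^n_+=\{x_n>0\}$.

**Theorem 2.5.** *Let $\tau_1,\dots,\tau_m\ge0$ and $p>1$. If $u\in C^{2m}(\overline{\mathbb R^n_+})$ is a bounded solution of*

$$Lu=|u|^p\ \text{ in }\mathbb R^n_+,\qquad u=\partial_nu=\dots=\partial_n^{m-1}u=0\ \text{ on }\partial\mathbb R^n_+,$$

*then $u\equiv0$. In particular, this holds for $L=(-\Delta)^m$.*

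We end the section by noting that Theorem 2.1 does not extend to complex $\tau_j$. If $n=3$ and $a^2<4b$, the Green functions of $\Delta^2-a\Delta+b$ converge as $R\to\infty$ to the fundamental solution. This has the form $c_1e^{-c_2|x|}\sin(c_3|x|)/|x|$, so they change sign in large balls.

## 3. Proof of Theorem 2.1

A real sequence $c=(c_l)_{l\ge0}$ acts on finite sums of spherical harmonics on $\mathbb S^{n-1}$ by $\sum Y_l\mapsto\sum c_lY_l$, where $l$ is the degree. Let $\mathcal C$ be the set of sequences whose action preserves nonnegativity. Operations on sequences and limits of sequences are always meant entrywise.

The set $\mathcal C$ is a convex cone, closed under products and limits, hence also under integration in a parameter. It contains $(1,1,\dots)$ and $\iota:=(1,0,0,\dots)$. Testing on $\|Y_l\|_\infty\pm Y_l$ gives $|c_l|\le c_0$ for $c\in\mathcal C$. We set

$$\mathcal N:=\{q:\ e^{-tq}\in\mathcal C\ \text{ for all }t>0\},\qquad \mu_l:=l+\frac{n-2}2 .$$

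Then $\mathcal N$ is a closed convex cone with the following properties.

- **(N1)** It contains the real constants and, by the exponential series, the cone $-\mathcal C$.
- **(N2)** It contains $(\mu_l)$ and $(\mu_l^2)$. Indeed, $e^{-tl}$ corresponds to the Poisson kernel of the unit ball and $e^{-tl(l+n-2)}$ to the heat kernel of the sphere.
- **(N3)** If $q\in\mathcal N$, then $q_l\ge q_0$. If moreover $q_0>0$, then $1/q=\int_0^\infty e^{-tq}dt\in\mathcal C$.

Next we separate variables. Fix $l$, and write $\mu=\mu_l$ and $D=r\frac d{dr}$. Then $-\Delta\big(r^{\frac{1-n}2}vY_l\big)=r^{\frac{1-n}2}(A_0v)Y_l$, where

$$A_j:=-\frac{d^2}{dr^2}+\frac{Q_j(r)-1/4}{r^2},\qquad Q_0:=\mu^2 ,$$

and the $Q_j$ with $j\ge1$ are defined below. The degree $l$ in dimension $n+2$ and the degree $l+1$ in dimension $n$ give the same $\mu$. Hence every Dirichlet eigenvalue of $L$ in dimension $n+2$ is one in dimension $n$, and (1.2) passes from $n$ to $n+2$. **All that we prove in dimension $n$ therefore holds in dimensions $n+2,n+4,\dots$ as well.**

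For $\kappa\ge0$, let $X_\kappa$ be the space of functions $r^{\kappa+1/2}z(r)$ on $(0,R]$, with $z$ even and real analytic on $[-R,R]$. If $v\in X_\mu$, then $r^{\frac{1-n}2}vY_l$ is smooth in $\overline B$.

Suppose that $Q_{j-1}$ is even and analytic on $[-R,R]$, with $Q_{j-1}(0)=(\mu+j-1)^2$. Let $y_j=r^{\mu+j-1}(1+O(r^2))$ be the Frobenius solution of

$$D^2y_j=(Q_{j-1}+\tau_jr^2)\,y_j .\tag{3.1}$$

Then $\phi_j:=\sqrt r\,y_j$ spans the kernel of $A_{j-1}+\tau_j$ in $X_{\mu+j-1}$. Provided that $y_j>0$ on $(0,R]$, we define

$$\psi_j:=\frac{Dy_j}{y_j},\qquad Q_j:=Q_{j-1}+1+2\psi_j-2D\psi_j,\qquad T_j:=-\frac d{dr}+\frac{\phi_j'}{\phi_j},\qquad S_j:=T_j\cdots T_1 .\tag{3.2}$$

The function $Q_j$ is again even and analytic, and $Q_j(0)=(\mu+j)^2$. We let $S_0$ be the identity, and a star denotes the formal adjoint with respect to $dr$.

**Lemma 3.1.** *For $j=1,\dots,m$ we have $y_j>0$ on $(0,R]$, and*

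$$S_j^*S_j=\prod_{i\le j}(A_0+\tau_i),\qquad \ker S_j=\Big\{v\in X_\mu:\ \prod_{i\le j}(A_0+\tau_i)v=0\Big\}.\tag{3.3}$$

*Proof.* Suppose that $y_1,\dots,y_j>0$. A direct computation gives $T_i^*T_i=A_{i-1}+\tau_i$ and $T_iT_i^*=A_i+\tau_i$ for $i\le j$. Hence $T_iA_{i-1}=A_iT_i$, and the first identity follows by induction.

Since $T_i(\phi_iz)=-\phi_iz'$, the operator $T_i$ maps $X_{\mu+i-1}$ onto $X_{\mu+i}$ with a one-dimensional kernel. Thus $S_j$ maps $X_\mu$ onto $X_{\mu+j}$, and its whole $j$-dimensional kernel lies in $X_\mu$. The space on the right of the second identity contains this kernel and has dimension at most $j$. This proves (3.3).

Now let $0\le j<m$ and suppose that $y_{j+1}(s)=0$ for some $s\in(0,R]$. Choose $v\in X_\mu$ with $S_jv=\phi_{j+1}$ and with vanishing derivatives of order less than $j$ at $s$. Then also $v^{(j)}(s)=0$, and

$$\prod_{i\le j+1}(A_0+\tau_i)v=S_j^*(A_j+\tau_{j+1})\phi_{j+1}=0 .$$

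So $0$ is a Dirichlet eigenvalue of $\prod_{i\le j+1}(-\Delta+\tau_i)$ in the ball of radius $s$. This is impossible, because by (1.2) the quadratic form of this operator is positive definite on $H^{j+1}_0(B)$. ∎

We now regard $y_j$, $\psi_j$ and $Q_j$ as sequences indexed by $l$. The next lemma is the core of the proof.

**Lemma 3.2.** *For $j=1,\dots,m$ and $0<r\le s\le R$ we have $\phi_j(r)/\phi_j(s)\in\mathcal C$.*

*Proof.* We prove by induction on $j$ that

$$\psi_1(r),\dots,\psi_j(r),\,Q_j(r)\in\mathcal N\qquad\text{for all }r>0\text{ and all }\tau_1,\dots,\tau_j\ge0 .\tag{3.4}$$

For nonnegative parameters, Lemma 3.1 applies in every ball, so these functions are defined for all $r>0$. The case $j=0$ is (N2). Assume (3.4) for $j-1$.

**Step 1.** By (N1) we have $Q_{j-1}(r)+\tau_jr^2\in\mathcal N$, whatever the sign of $\tau_j$. Lemma A.1 in the Appendix, applied to (3.1), gives $\psi_j(r)\in\mathcal N$ on any interval $(0,R]$ where $y_j>0$. Consequently, on that interval,

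$$\frac{y_j(r)}{y_j(s)}=\exp\Big(-\int_r^s\psi_j(\rho)\frac{d\rho}\rho\Big)\in\mathcal C\qquad\text{for }r\le s.\tag{3.5}$$

**Step 2.** Let $\tau_j\ge0$ and $\Psi:=\psi_1+\dots+\psi_j$. We claim that $D\Psi(r)\in\mathcal C$. Differentiating $D\psi_j+\psi_j^2=Q_{j-1}+\tau_jr^2$ with respect to $\tau_j$, we find $D(y_j^2\,\partial_{\tau_j}\psi_j)=r^2y_j^2$. Neither $\psi_j(0)$ nor $\psi_1,\dots,\psi_{j-1}$ depend on $\tau_j$. Hence, by (3.5),

$$\partial_{\tau_j}\Psi(r)=\int_0^r\Big(\frac{y_j(\rho)}{y_j(r)}\Big)^2\rho\,d\rho\in\mathcal C .$$

The operator

$$S_j=\Big(-\frac d{dr}\Big)^j+\frac{\Psi+j/2}r\Big(-\frac d{dr}\Big)^{j-1}+\dots$$

is determined by its kernel, which by (3.3) is unchanged when $\tau_1,\dots,\tau_j$ are permuted. So $\Psi$ is symmetric in these parameters, and therefore $\partial_{\tau_i}\Psi(r)\in\mathcal C$ for every $i\le j$. By scaling, $\Psi$ depends on $r$ and the parameters only through $\tau_1r^2,\dots,\tau_jr^2$. Thus

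$$D\Psi=2\sum_{i\le j}\tau_i\,\partial_{\tau_i}\Psi\in\mathcal C .$$

**Step 3.** By (3.2), $Q_j=\mu^2+j+2\Psi-2D\Psi$. Each of the four terms lies in $\mathcal N$, and (3.4) follows.

Finally, (3.5) gives the statement for all $j\le m$, since Step 1 does not use the sign of the last parameter. ∎

Let $Z_l^n(\omega\cdot\omega')$ be the kernel of the orthogonal projection of $L^2(\mathbb S^{n-1})$ onto the harmonics of degree $l$. For $0<r\le s\le R$, put

$$h_\mu(r,s):=\int_{r=s_0<s_1<\dots<s_m=s}\ \prod_{j=1}^m\frac{\phi_j(s_{j-1})}{\phi_j(s_j)}\ ds_1\cdots ds_{m-1}.$$

This function depends on $n$ and $l$ only through $\mu$.

**Lemma 3.3.** *For $r,\rho\in(0,R)$ with $r\ne\rho$, and for $\omega,\omega'\in\mathbb S^{n-1}$,*

$$G(r\omega,\rho\omega')=(r\rho)^{\frac{1-n}2}\sum_{l\ge0}\Big(\int_{\max\{r,\rho\}}^Rh_{\mu_l}(r,s)\,h_{\mu_l}(\rho,s)\,ds\Big)Z^n_l(\omega\cdot\omega')>0,\tag{3.6}$$

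$$K(r\omega,R\omega')=(rR)^{\frac{1-n}2}\sum_{l\ge0}h_{\mu_l}(r,R)\,Z^n_l(\omega\cdot\omega')>0.\tag{3.7}$$

*The coefficients decay faster than any power of $l$.*

*Proof.* The operators

$$J_jw(r)=\int_r^R\frac{\phi_j(r)}{\phi_j(s)}w(s)\,ds,\qquad J_j^*w(s)=\int_0^s\frac{\phi_j(r)}{\phi_j(s)}w(r)\,dr$$

are right inverses of $T_j$ and $T_j^*$, and $h_\mu$ is the kernel of $J_1\cdots J_m$. For $w\in C_c^\infty(0,R)$, let $v=J_1\cdots J_mJ_m^*\cdots J_1^*w$. Then $S_m^*S_mv=w$, the derivatives of $v$ of order less than $m$ vanish at $R$, and

$$(-1)^mv^{(m)}(R)=S_mv(R)=\int_0^Rh_\mu(r,R)w(r)\,dr .$$

Near $0$ we have $S_mv=0$, so there $v$ coincides with an element of $X_\mu$. Hence $r^{\frac{1-n}2}vY_l=\mathcal G\big(r^{\frac{1-n}2}wY_l\big)$. This identifies the coefficients in (3.6) and (3.7). They decay rapidly because the left-hand sides are smooth in $\omega$ and $\omega'$.

It remains to prove the signs. For $r<s$, the sequence $\phi_1(r)/\phi_1(s)$ is a positive multiple of the coefficient sequence of the Poisson kernel of $-\Delta+\tau_1$ in the ball of radius $s$, evaluated at radius $r$. That kernel is continuous and strictly positive. Therefore $\phi_1(r)/\phi_1(s)-\varepsilon(r,s)\iota\in\mathcal C$ for some continuous $\varepsilon>0$.

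Since $\iota c=c_0\iota$ and the $\phi_j$ are positive, Lemma 3.2 shows that both coefficient sequences have the form $\varepsilon'\iota+c$, with $\varepsilon'>0$ and $c\in\mathcal C$. The term $\varepsilon'\iota$ contributes a positive constant. A continuous kernel with coefficients in $\mathcal C$ is nonnegative, by density of polynomials. ∎

By invariance we may write $G(x,y)=g_n(|x|,|y|,|x-y|)$. The function $g_n$ is continuous on the convex set

$$\mathcal T:=\{(r,\rho,d):\ 0\le r,\rho<R,\quad d>0,\quad |r-\rho|\le d\le r+\rho\},$$

and smooth in its interior, which corresponds to linearly independent $x$ and $y$.

**Lemma 3.4.** *In the interior of $\mathcal T$ we have*

$$\partial_dg_n=-2\pi d\,g_{n+2},\qquad\partial_rg_n<0,\qquad\partial_\rho g_n<0 .$$

*Proof.* **Step 1.** The differentiation rule for Gegenbauer polynomials reads $(Z^n_{l+1})'=2\pi Z_l^{n+2}$. Differentiating (3.6) with respect to $t=\omega\cdot\omega'$, we therefore obtain $2\pi r\rho$ times the same series in dimension $n+2$. Since $d^2=r^2+\rho^2-2r\rho t$, this is the first identity for $r\neq\rho$. It extends to $r=\rho$ by continuity.

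In the same way, the derivative of (3.7) with respect to $t$ is positive. Let $\bar z$ be the reflection of $z\in\partial B$ in the hyperplane $e^\perp$. We obtain

$$K(x,z)>K(x,\bar z)\qquad\text{if }x\cdot e>0\text{ and }z\cdot e>0.\tag{3.8}$$

**Step 2.** Let $u=\mathcal GF_1$ and $v=\mathcal GF_2$, where $F_1,F_2\in C_c^\infty(B)$ have disjoint supports. We apply Green's formula to $\partial_eu$ and $v$. Each boundary term contains at most $2m-1$ derivatives of these two functions. So only the term with $m-1$ derivatives on $\partial_eu$ and $m$ on $v$ survives:

$$\int_B\big(\partial_eu\,Lv-v\,L\partial_eu\big)=-\int_{\partial B}\partial_\nu^{m-1}\partial_eu\ \partial_\nu^mv=-\int_{\partial B}(e\cdot\nu)\,\partial_\nu^mu\ \partial_\nu^mv .$$

As $F_1$ and $F_2$ are arbitrary, we get Hadamard's formula

$$e\cdot(\nabla_x+\nabla_y)G(x,y)=-\int_{\partial B}K(x,z)K(y,z)\,(e\cdot\nu)\,dS_z .$$

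Given linearly independent $x$ and $y$, choose $e\perp y$ with $x\cdot e>0$. Then $K(y,\bar z)=K(y,z)$, and the formula becomes

$$\frac{x\cdot e}{|x|}\,\partial_rg_n=-\int_{\partial B\cap\{z\cdot e>0\}}\big[K(x,z)-K(x,\bar z)\big]K(y,z)\,(e\cdot\nu)\,dS_z .$$

The right-hand side is negative by (3.7) and (3.8). The sign of $\partial_\rho g_n$ follows from the symmetry of $G$. ∎

**Proof of Theorem 2.1 completed.** By Lemma 3.3 and continuity, $g_{n+2}\ge0$. Every segment in $\mathcal T$ is a limit of parallel segments in the interior. Thus Lemma 3.4 gives

$$g_n(r,\rho,d)\ge g_n(r',\rho',d')\qquad\text{for points of $\mathcal T$ with }r\le r',\ \rho\le\rho',\ d\le d'.\tag{3.9}$$

If moreover $\rho=\rho'$ and $d<d'$, and $(r(t),\rho,t)$ parametrizes the segment joining the two points, then

$$g_n(r,\rho,d)-g_n(r',\rho,d')\ge2\pi\int_d^{d'}t\,g_{n+2}(r(t),\rho,t)\,dt,\tag{3.10}$$

with equality if $r=r'$. Every point of $\mathcal T$ lies below a point $(r',\rho',d')\in\mathcal T$ with $r',\rho'$ positive and distinct. So $G>0$ by (3.6) and (3.9). The sign of $K$ is given by (3.7).

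*Proof of (i).* Apply (3.10) with $r=|x^\lambda|<r'=|x|$, $\rho=|y|$ and $d=|x^\lambda-y|<d'=|x-y|$. By (3.9) in dimension $n+2$, the right-hand side is at least $\pi(d'^2-d^2)\,g_{n+2}(r',\rho,d')$. It remains to note that $d'^2-d^2=4(x\cdot e-\lambda)(\lambda-y\cdot e)$.

*Proof of (ii).* Put

$$r=|x^\lambda|<r'=|x|,\qquad\rho=|y^\lambda|<\rho'=|y|,\qquad d=|x-y|<d'=|x^\lambda-y| .$$

Since $|r'-\rho'|\le d<d'\le r+\rho'<r'+\rho'$, the points $(r',\rho',t)$ with $d\le t\le d'$ belong to $\mathcal T$, and $(r',\rho',d')$ is an interior point. By (3.9) and (3.10),

$$
\begin{aligned}
E_\lambda(x,y^\lambda)&=g_n(r,\rho,d)-g_n(r',\rho,d')\ \ge\ 2\pi\int_d^{d'}t\,g_{n+2}(r',\rho',t)\,dt\\
&=g_n(r',\rho',d)-g_n(r',\rho',d')\ >\ g_n(r',\rho',d)-g_n(r,\rho',d')=-E_\lambda(x,y).
\end{aligned}
$$

The strict inequality comes from $\partial_rg_n<0$.

*Proof of (iii).* If $y$ is not a multiple of $x$, Lemma 3.4 gives

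$$e\cdot\nabla_xG(x,y)=\frac\lambda{|x|}\,\partial_rg_n+2\pi(y\cdot e-\lambda)\,g_{n+2}<2\pi(y\cdot e-\lambda)\,g_{n+2}(|x|,|y|,|x-y|).$$

The first claim follows. For the second, add the inequalities for $y\in\Sigma_\lambda$ and for $y^\lambda$. Then use $|x-y|=|x-y^\lambda|$, $|y|>|y^\lambda|$ and (3.9) in dimension $n+2$. ∎

## 4. Proof of Corollary 2.2, Theorem 2.3 and Corollary 2.4

### 4.1. Proof of Corollary 2.2

The first two claims follow from the signs of $G$ and $K$. Extend $F$ by zero outside $B$. The reflection of $\Sigma_\lambda$ is contained in $B$, so for every $\Phi\in L^1(B)$,

$$\int_B\Phi F=\int_{B\cap\{y\cdot e<\lambda\}}\Phi(y)\big[F(y)-F(y^\lambda)\big]dy+\int_{\Sigma_\lambda}\big[\Phi(y)+\Phi(y^\lambda)\big]F(y)\,dy .\tag{4.1}$$

The factors $F(y)-F(y^\lambda)$ and $F(y)$ are nonnegative on the respective domains. They cannot both vanish a.e., because $F\not\equiv0$. Taking $\Phi=E_\lambda(x,\cdot)$ and then $\Phi=-e\cdot\nabla_xG(x,\cdot)$, we obtain (2.1) from Theorem 2.1. ∎

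### 4.2. Proof of Theorem 2.3

We follow the scheme of [3]. We have $u=\mathcal GF$, where $F=f(u)$ is bounded, nonnegative and nontrivial. So $u\in C^m(\overline B)$ and Corollary 2.2 applies.

Let $z\in\partial B$ with $z\cdot e>0$. The derivatives of $t\mapsto\partial_eu(z-t\nu(z))$ of order less than $m-1$ vanish at $t=0$. The one of order $m-1$ equals $-(e\cdot\nu)(-\partial_\nu)^mu(z)<0$. By Taylor's formula and continuity,

$$\partial_eu<0\ \text{ in }B\text{ near every }z\in\partial B\text{ with }z\cdot e>0.\tag{4.2}$$

Call $\lambda\in(0,R)$ *admissible* if $u(x^\lambda)\ge u(x)$ in $\Sigma_\lambda$. By (4.2), all $\lambda$ close to $R$ are admissible. Since $f$ is nondecreasing, (2.1) holds for every admissible $\lambda$. Let $(\lambda_*,R)$ be the largest interval of admissible values ending at $R$, and suppose that $\lambda_*>0$. Then $\lambda_*$ is admissible by continuity. Moreover, there are $\lambda_k\uparrow\lambda_*$ and $x_k\in\Sigma_{\lambda_k}$ with $u(x_k^{\lambda_k})<u(x_k)$, and we may assume that $x_k\to x\in\overline B$.

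If $x\cdot e>\lambda_*$, then $u(x^{\lambda_*})\le u(x)$. This contradicts (2.1) if $x\in B$, and the positivity of $u$ if $x\in\partial B$.

If $x\cdot e=\lambda_*$, the mean value theorem gives points of $B$ converging to $x$ at which $\partial_eu>0$. This contradicts (2.1) if $x\in B$, and (4.2) if $x\in\partial B$.

Hence $\lambda_*=0$ for every $e$, so $u$ is radial. Finally, (2.1) gives $\partial_ru<0$. ∎

### 4.3. Proof of Corollary 2.4

A minimizer $\vartheta$ exists, because $P_{\alpha,\beta}$ is weakly\* compact and $H^m_0(B)$ embeds compactly into $L^2(B)$. As in the duality principle of [2],

$$\frac1{\lambda_1(\vartheta)}=\max_{v\in L^2(B)\setminus\{0\}}\frac{\int_B\vartheta v\,\mathcal G(\vartheta v)}{\int_B\vartheta v^2},$$

and the maximizers are the first eigenfunctions. This is the spectral theorem for $v\mapsto\mathcal G(\vartheta v)$ in $L^2(\vartheta\,dx)$. Since $G>0$, there is a positive first eigenfunction $u$, and it is bounded by elliptic regularity.

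By minimality, $\vartheta$ maximizes $\int_B\vartheta u^2$ in $P_{\alpha,\beta}$. So, for some $t>0$, we have $\vartheta=\beta$ a.e. in $\{u>t\}$ and $\vartheta=\alpha$ a.e. in $\{u<t\}$. On $\{u=t\}$ the derivatives of $u$ of orders $1,\dots,2m$ vanish a.e., so the equation forces $\vartheta$ to be a.e. constant there. Thus $Lu=f(u)$ with $f$ nonnegative and nondecreasing. By Theorem 2.3, $u$ is radial and strictly decreasing, and the mass constraint determines $\vartheta$. ∎

## 5. Proof of Theorem 2.5

Write $x=(x',x_n)$ and $\Lambda_j=(-\Delta_{x'}+\tau_j)^{1/2}$. We use the Wiener–Hopf factorization $L=\prod_j(\Lambda_j-\partial_n)(\Lambda_j+\partial_n)$. The operator $e^{-t\Lambda_j}$ is the convolution with a positive radial kernel $k_j(\cdot,t)$ of mass $e^{-t\sqrt{\tau_j}}$, which increases as $\tau_j$ decreases. Put $k_j=0$ for $t\le0$, let $k=k_1*\dots*k_m$ in $\mathbb R^n$, and set

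$$G_+(x,y):=\int_{\mathbb R^n_+}k(x-z)k(y-z)\,dz,\qquad\Gamma(x-y):=\int_{\mathbb R^n}k(x-z)k(y-z)\,dz\le\infty .$$

The function $G_+$ is positive and lower semicontinuous on $\mathbb R^n_+\times\mathbb R^n_+$, and $G_+(x+te_n,y+te_n)\uparrow\Gamma(x-y)$ as $t\to\infty$. Since $\int k(x',t)\,dx'\le t^{m-1}$,

$$\int_{\mathbb R^{n-1}}G_+(x,y)\,dy'\le s^{2m-1}\qquad\text{if }x_n,y_n\le s.\tag{5.1}$$

Let $b$ be the convolution on $(0,\infty)$ of the functions $e^{-\tau_jt}$. Then, almost everywhere,

$$\Gamma(x)=\int_0^\infty(4\pi t)^{-n/2}e^{-|x|^2/4t}\,b(t)\,dt .\tag{5.2}$$

Indeed, if all $\tau_j>0$, both sides have Fourier transform $\prod_j(|\xi|^2+\tau_j)^{-1}$. The general case follows by monotone convergence.

Let $u$ be as in the statement and let $F=|u|^p$, both extended by zero to $\mathbb R^n$. By the local estimates of [1], the derivatives of $u$ up to order $2m$ are bounded in $\mathbb R^n_+$. For $L=(-\Delta)^m$, the next lemma is due to [24].

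**Lemma 5.1.** *We have $u(x)=\int_{\mathbb R^n_+}G_+(x,y)F(y)\,dy$ for a.e. $x\in\mathbb R^n_+$.*

*Proof.* By Tonelli's theorem, it suffices to prove the formula after mollifying $u$ and $F$ in $x'$. The functions

$$w_j:=\prod_{i>j}(\Lambda_i-\partial_n)\prod_{i=1}^m(\Lambda_i+\partial_n)u,\qquad j=0,\dots,m,$$

are then bounded, with $w_0=F\ge0$ and $(\Lambda_j-\partial_n)w_j=w_{j-1}$. Displaying only the variable $x_n=t$, we get

$$w_j(t)=\int_0^Te^{-s\Lambda_j}w_{j-1}(t+s)\,ds+e^{-T\Lambda_j}w_j(t+T).$$

Assume that $w_{j-1}\ge0$. Then the last term is monotone in $T$, and we claim that its limit is zero. This is clear if $\tau_j>0$. If $\tau_j=0$, write $w_j=(\Lambda_j+\partial_n)\tilde w$ with $\tilde w$ bounded. Then

$$e^{-s\Lambda_j}w_j(t+s)=\frac d{ds}\big[e^{-s\Lambda_j}\tilde w(t+s)\big]+2\Lambda_je^{-s\Lambda_j}\tilde w(t+s).$$

The norm of $\Lambda_je^{-s\Lambda_j}$ on $L^\infty$ is $O(1/s)$. So the mean of this expression over $s\in[T,2T]$ tends to zero, and the claim follows.

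By induction, all the $w_j$ are nonnegative and $w_m(z)=\int k(y-z)F(y)\,dy$. Duhamel's formula and the boundary conditions give $u(x)=\int_{\mathbb R^n_+}k(x-z)w_m(z)\,dz$. ∎

From now on, suppose by contradiction that $u\not\equiv0$. Then $u>0$ in $\mathbb R^n_+$. The following moving plane argument is in the spirit of [12].

**Lemma 5.2.** *The function $u$ is nondecreasing in $x_n$.*

*Proof.* In this proof, $\Sigma_\lambda=\{0<x_n<\lambda\}$, $x^\lambda=(x',2\lambda-x_n)$ and $E_\lambda(x,y)=G_+(x^\lambda,y)-G_+(x,y)$.

**Step 1.** We claim that, up to null sets:

- $E_\lambda$ has a positive lower bound on each compact subset of $\Sigma_\lambda\times\{y_n>\lambda\}$;
- $E_\lambda(x,y)+E_\lambda(x,y^\lambda)\ge0$ on $\Sigma_\lambda\times\Sigma_\lambda$.

Suppose first that all $\tau_j>0$, so that $L$ is coercive on $H^m(\mathbb R^n)$. Let $G_R$ be the Green function of the ball with centre $Re_n$ and radius $R$. These balls exhaust $\mathbb R^n_+$. Hence, for $\varphi\in C_c^\infty(\mathbb R^n_+)$, the functions $\int G_R(\cdot,y)\varphi(y)dy$ converge in $H^m$ to the solution $v\in H^m_0(\mathbb R^n_+)$ of $Lv=\varphi$. By the factorization of $L$ and Plancherel's theorem, $v=\int G_+(\cdot,y)\varphi(y)dy$.

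Thus $G_R\to G_+$ in the sense of distributions. The convergence is locally uniform off the diagonal, where $(L_x+L_y)G_R=0$. The same holds in dimension $n+2$. The claim now follows from Theorem 2.1 (i) and (ii) with $e=-e_n$.

In general, replace $\tau_j$ by $\tau_j+\varepsilon$ and let $\varepsilon\downarrow0$. The kernels converge monotonically, and the lower bound coming from (i) only improves.

Splitting the integral in Lemma 5.1 as in (4.1), we obtain, for a.e. $x\in\Sigma_\lambda$,

$$v_\lambda(x):=u(x)-u(x^\lambda)\le\int_{\{y_n>\lambda\}}E_\lambda(x,y)\big[F(y^\lambda)-F(y)\big]dy .\tag{5.3}$$

**Step 2.** Let $M_\lambda=\sup_{\Sigma_\lambda}v_\lambda^+$. From (5.3),

$$M_\lambda\le M_\lambda\,\sup_{x\in\Sigma_\lambda}\ p\int_{\Sigma_\lambda\cap\{v_\lambda>0\}}G_+(x^\lambda,y^\lambda)\,u(y)^{p-1}dy .\tag{5.4}$$

By (5.1), $M_\lambda=0$ for small $\lambda$. Suppose that the largest interval $(0,\lambda_*]$ on which $M_\lambda=0$ is bounded, and fix $\eta>0$.

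Let $u(x)>\eta$ and $x_n<\lambda_*-\eta$. Since $u$ is Lipschitz, $x_n\ge2c\eta$ and $u\ge\eta/2$ in the ball of radius $c\eta$ about $x$, with $c>0$ independent of $x$. By Lemma 5.1, $u\ge c_\eta>0$ in the unit ball centred at $(x',2\lambda_*+2)$. For $\lambda=\lambda_*$ the integrand in (5.3) is nonpositive, and $F(y^{\lambda_*})=0$ in that ball. Hence Step 1 gives $v_{\lambda_*}(x)\le-c'_\eta<0$. The constants do not depend on $x$, by invariance under translations in $x'$.

Therefore, for $\lambda>\lambda_*$ close enough to $\lambda_*$,

$$\Sigma_\lambda\cap\{v_\lambda>0\}\subset\{u\le\eta\}\cup\{|x_n-\lambda_*|\le\eta\}.$$

By (5.1), the supremum in (5.4) is then at most $p(2\lambda)^{2m-1}\big(\lambda\eta^{p-1}+2\eta\|u\|_\infty^{p-1}\big)$. This is less than $1$ for small $\eta$, so $M_\lambda=0$, against the maximality of $\lambda_*$. ∎

**Proof of Theorem 2.5 completed.** Let $U(x'):=\lim_{x_n\to\infty}u(x',x_n)$, a positive and bounded function. We shall use one more reflection to prove that $u\le U/2$, which is absurd.

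By Lemmas 5.1 and 5.2 and monotone convergence, $U=\Gamma*U^p$ a.e. in $\mathbb R^n$. Hence the Doob transform

$$\mathcal P\varphi(x):=\frac1{U(x')}\int_{\mathbb R^n}\Gamma(x-y)\,U(y')^p\,\varphi(y)\,dy$$

is a positive operator on $L^\infty(\mathbb R^n)$ with $\mathcal P1=1$. The quotient $\sigma=u/U$ satisfies $0\le\sigma\le\chi_{\mathbb R^n_+}$. Since $G_+\le\Gamma$, it also satisfies $\sigma\le\mathcal P(\sigma^p)\le\mathcal P\sigma$.

On functions of $x_n$ alone, the iterates of $\mathcal P$ have the form $\mathcal P^N\varphi(x)=\int_{\mathbb R}\varphi(x_n+t)\,\pi_{N,x'}(t)\,dt$, where $\pi_{N,x'}$ is a probability density. This density is even, because $\Gamma$ is even in the last variable and $U$ does not depend on it. Consequently,

$$\sigma(x)\le\mathcal P^N\chi_{\mathbb R^n_+}(x)=\frac12+\int_0^{x_n}\pi_{N,x'}(t)\,dt\qquad\text{for a.e. }x\in\mathbb R^n_+ .\tag{5.5}$$

We show that the last integral tends to zero. The Fourier transform of $\pi_{N,x'}$ at $\xi\in\mathbb R$ is $\mathcal P_\xi^N1(x')$, where $\mathcal P_\xi\varphi=U^{-1}\,\Gamma_\xi*(U^p\varphi)$ on $\mathbb R^{n-1}$ and, by (5.2),

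$$\Gamma_\xi(x')=\int_0^\infty e^{-t\xi^2}(4\pi t)^{\frac{1-n}2}e^{-|x'|^2/4t}\,b(t)\,dt .$$

Since $U=\Gamma_0*U^p$, the kernel $\Gamma_0$ is locally integrable. Choose $\delta>0$ with $\|U\|_\infty^{p-1}\int_{|x'|<\delta}\Gamma_0\le\frac12$, and set $\mathcal Q\varphi=U^{-1}(\Gamma_0\chi_{\{|x'|<\delta\}})*(U^p\varphi)$. Then $U\,\mathcal Q^N1\le2^{-N}\|U\|_\infty$, so $\mathcal Q^N1\to0$ pointwise.

Fix $\xi\ne0$. The ratio $\Gamma_\xi/\Gamma_0$ is an average of the decreasing function $t\mapsto e^{-t\xi^2}$. Increasing $|x'|$ multiplies the weight by an increasing function of $t$, so by Chebyshev's inequality the ratio does not increase. Hence there is $\gamma<1$ with $\Gamma_\xi\le\gamma\,\Gamma_0$ for $|x'|\ge\delta$.

The sequence $\mathcal P_\xi^N1$ decreases a.e. to a function $\zeta\ge0$ with $\zeta=\mathcal P_\xi\zeta$. Let $M=\|\zeta\|_\infty$. Then $\zeta\le\mathcal Q\zeta+\gamma M(1-\mathcal Q1)$, that is, $\zeta-\gamma M\le\mathcal Q(\zeta-\gamma M)$. Iterating,

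$$\zeta-\gamma M\le M\,\mathcal Q^N1\to0 .$$

Thus $M\le\gamma M$, and $\zeta=0$ a.e.

By Fubini's theorem, for a.e. $x'$ the Fourier transforms of $\pi_{N,x'}$ tend to zero for a.e. $\xi$. They are bounded by $1$, so Parseval's identity and dominated convergence give $\int e^{-t^2}\pi_{N,x'}(t)\,dt\to0$. Then (5.5) yields $u\le U/2$ a.e., and everywhere by continuity. Letting $x_n\to\infty$, we reach a contradiction. ∎

## Appendix

**Lemma A.1.** *Let $\kappa\in\mathcal N$ with $\kappa_0\ge0$. Let $q_l(r)=\kappa_l^2+r^2a_l(r)$ with $a_l\in C^1([0,R])$, and assume that $q(r)\in\mathcal N$ for all $r\in(0,R]$. Let $y_l=r^{\kappa_l}(1+O(r^2))$ solve $D^2y_l=q_ly_l$, and assume that $y_l>0$ on $(0,R]$ for all $l$. Then $Dy(r)/y(r)\in\mathcal N$ for all $r\in(0,R]$.*

*Proof.* For $\delta>0$, let $y_l^\delta$ solve the same equation on $[\delta,R]$, with the Cauchy data of $r^{\kappa_l}$ at $\delta$. The function $z=r^{-\kappa_l}y_l^\delta$ satisfies

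$$z(r)=1+\int_\delta^r\Big(\int_{\rho/r}^1t^{2\kappa_l-1}dt\Big)a_l(\rho)z(\rho)\,\rho\,d\rho ,$$

and $r^{-\kappa_l}y_l$ satisfies the same equation with $\delta=0$. By Gronwall's lemma, the difference of these two functions tends to zero as $\delta\to0$, uniformly on $[\delta,R]$ and in $C^1_{loc}(0,R]$.

In particular, $y_0^\delta>0$ on $[\delta,R]$ for small $\delta$. Then $y_l^\delta>0$ for all $l$, by (N3) and Sturm comparison. Since $\mathcal N$ is closed, it suffices to prove that $\psi:=Dy^\delta/y^\delta$ takes values in $\mathcal N$.

We have $D\psi=q-\psi^2$ and $\psi(\delta)=\kappa$. Fix $r\in(\delta,R]$, let $\epsilon=N^{-1}\log(r/\delta)$, and consider the scheme

$$\psi^{(0)}=\kappa,\qquad\psi^{(i+1)}=\frac{\psi^{(i)}}{1+\epsilon\psi^{(i)}}+\epsilon\,q(\delta e^{i\epsilon}),\qquad i=0,\dots,N-1 .$$

This is a consistent one-step method for the Riccati equation in the variable $\log r$. So, for each fixed $l$, it converges uniformly to $\psi_l$ as $N\to\infty$. In particular, for large $N$ we have $1+\epsilon\psi_0^{(i)}>0$ for all $i$.

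If $\psi^{(i)}\in\mathcal N$, then $(1+\epsilon\psi^{(i)})^{-1}\in\mathcal C$ by (N3). Hence, by (N1),

$$\psi^{(i+1)}=\frac1\epsilon-\frac1\epsilon\,\frac1{1+\epsilon\psi^{(i)}}+\epsilon\,q(\delta e^{i\epsilon})\in\mathcal N .$$

Therefore $\psi^{(N)}\in\mathcal N$, and letting $N\to\infty$ gives $\psi(r)\in\mathcal N$. ∎
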